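\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand\sd{\mathsf d}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\E{\mathbf E}
\newcommand\Var{\mathbf{Var}}
\newcommand\T{\mathbb T_L}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Bott{Bott}
\DeclareMathOperator\ran{ran}

\begin{document}

\title{On Algebraic Order in Measured Chern Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
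Consider a state of fermions on a two-dimensional lattice, and let $F(x,y)$ be the overlap
between the law of its occupation numbers and the same law with the occupations of $x$ and $y$
flipped. This is the fidelity correlator of the fully dephased state, and also the mean
concurrence of $x$ and $y$ after all other modes are measured. It has been predicted that $F$
decays algebraically in Chern insulators, although all ordinary correlations decay
exponentially. We prove power-law bounds from both sides. For every short-range Gaussian state
with nonzero Chern number, $F$ is at least of order $|x-y|^{-3}$, up to a logarithm and on
average over windows of distances. Neither periodicity nor charge conservation is needed.
Conversely, $F$ is bounded above by a negative power of $|x-y|$ in every unique gapped ground
state with a conserved charge, interacting or not. For band insulators we give an explicit
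exponent. The lower bound follows from an index that survives a partial measurement, and the
upper bounds follow from variance estimates for linear statistics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=\T\times\{1,\ldots,m\}$, where $\T=(\mathbb Z/L\mathbb Z)^2$ is a large torus and
$m$ is a fixed number of orbitals. A state of fermions on $\Lambda$ is a unit vector
$\Psi=\sum_{X\subset\Lambda}\Psi(X)|X\rangle$. Measuring all occupation numbers produces a
random configuration $X$ with law $|\Psi(X)|^2$. The subject of this paper is the correlator
\begin{equation}\label{eq:F}
F(x,y):=\sum_{X\subset\Lambda}|\Psi(X)|\,\big|\Psi(X\triangle\{x,y\})\big|,
\qquad x\neq y\in\Lambda,
\end{equation}
where $\triangle$ is the symmetric difference. It has three interpretations.
\begin{enumerate}
\item If the particle number is fixed, then $F/2$ is the fidelity (equivalently, R\'enyi-1)
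correlator of the fully dephased state. This is the order parameter for
{\it strong-to-weak symmetry breaking} \cite{Lessa,Weinstein}.
\item In the same case, $F/2$ is the one-body density matrix of the bosonic wave function
$|\Psi|$, studied by Girvin and MacDonald \cite{GM} for Laughlin states.
\item $F$ quantifies the {\it measurement-induced entanglement} \cite{Lin,VPC} left between
$x$ and $y$ when every other mode is measured; see Remark \ref{rem:MIE}.
\end{enumerate}

In an insulator, correlations of local observables decay exponentially whatever the Chern
number. The function $F$ is not of this kind, and it is expected to detect topology:
in a Chern insulator it should decay like a power of the distance
\cite{Cheng,HSWZ,Sarma,Snapshots}. This behavior is called {\it quasi-long-range}
strong-to-weak symmetry breaking. The prediction has two halves, namely that $F$ has no
long-range order and that it has no finite correlation length. We prove both, with power-law
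bounds.

\subsection{Organization}
The rest of the introduction describes the results, their relation to earlier work, and what
they leave open. Section \ref{sec:outline} sketches the arguments. Section \ref{sec:results}
contains the definitions and the statements of Theorems \ref{thm:lower}, \ref{thm:upper}
and \ref{thm:band}, which are proved in Sections \ref{sec:lower}, \ref{sec:upper} and
\ref{sec:band}, respectively.

\subsection{Outline of Main Results}
Write $\sd(x,y)$ for the Euclidean distance on $\T$ between the cells of $x$ and $y$.

\begin{theorem}[Informal Statement]\label{thm:informal}
Let $\Psi$ be the ground state of a gapped, finite-range, charge-conserving free-fermion
Hamiltonian with nonzero Chern number. There are constants $c,C,\eta>0$, independent of $L$,
such that the following holds.
\begin{enumerate}
\item $F(x,y)\leq C(1+\sd(x,y))^{-\eta}$ for all $x\neq y$.
\item For every $1\leq r\leq c\sqrt L$, there are $x,y$ with
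$r<\sd(x,y)\leq Cr^2\log(2r)$ and
\[F(x,y)\geq\frac{c}{\sd(x,y)^{3}\log(2r)}.\]
\end{enumerate}
\end{theorem}

Each half holds in greater generality. The first allows interactions. The second allows pairing
terms, so it covers chiral superconductors such as $p+\ii p$, and a version of it needs only a
mobility gap.

\begin{remark}
The exponent $3$ is independent of the model, but we do not expect it to be sharp, and we do
not determine the true exponent. For band insulators we show that (1) holds for every
$\eta<1/(2g)$, where $g$ is the integrated quantum metric. Our normalization gives $g=1$ for the
lowest Landau level, where the exponent found in \cite{GM} is $1/2$.
\end{remark}

\subsection{Proof Strategy and Previous Results}
Algebraic decay was first derived for Laughlin states from the plasma analogy \cite{GM}; see
\cite{WFWGA} for their behavior under dephasing. For lattice Chern insulators there is no such
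explicit formula. Cheng, Wen, Gopalakrishnan, Vasseur and Potter \cite{Cheng} predicted a power
law for the measurement-induced entanglement and observed one numerically. Field-theoretic
arguments and further simulations appear in \cite{HSWZ,Sarma,SBMKX,Snapshots}. The last of these
proposes that the exponent depends only on the magnitude of the Chern number.

The closest rigorous results that we know are the following.
\begin{enumerate}
\item Sarma \cite{Sarma} observed that the R\'enyi-1 correlator dominates the ordinary
two-point function. This gives a power-law lower bound in metals, but only an exponentially
small one in insulators.
\item Wan and Jian \cite{WanJian} ruled out long-range order at any {\it finite} dephasing
strength. For gapped Gaussian states they also showed that the R\'enyi-2 correlator then
decays faster than any power. Their constants diverge in the limit of full dephasing, which is
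the case treated here.
\item Ma, Sarma and Xu \cite{MSX} obtained a power-law upper bound in two dimensions for
symmetric product states of rotors under local noise. Our upper bound concerns gapped ground
states, which need not be locally preparable from a product state.
\end{enumerate}
We are not aware of an earlier proof that a nonzero Chern number excludes exponential decay
of $F$.

Our lower bound begins with the fact that $F$ is the mean modulus of a {\it strange correlator}
in the sense of \cite{You}. This link is used in \cite{Cheng}. For a periodic reference
configuration, the slow decay of strange correlators can be read off in momentum space
\cite{You}. The difficulty is that a typical $X$ is not periodic and has an exponentially small
amplitude. We replace momentum space with an inequality, valid for each $X$ separately, that is
based on the Bott index \cite{HL}. It is similar in spirit to the obstruction to localized
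Wannier functions \cite{MPPT}. We also use that a bounded diagonal reweighting of a Gaussian
state preserves locality. This appears in \cite{WanJian}, and we need a version that tracks the
strength of the reweighting.

Our upper bounds use linear statistics of small variance, as in the approach of Ghosh and Peres
to number rigidity \cite{GP}; see also \cite{GL}. For interacting systems we combine many such
statistics using the locality of charge fluctuations \cite{BBDF}. For band insulators we use
exponential moments, in the manner of McBryan and Spencer \cite{MS}.

\subsection{Future Directions}

\subsubsection{The Exponent}
Our explicit exponent depends on the band geometry, whereas the one proposed in
\cite{Snapshots} does not.

\begin{problem}
Does $F$ decay with exponent $1/2$ for every single band with Chern number $\pm1$?
\end{problem}

\subsubsection{Interactions}
The Gaussian structure is essential to our proof of the lower bound.

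\begin{problem}
Does Theorem \ref{thm:lower} extend to weakly interacting Chern insulators?
\end{problem}

\section{Proof Outline}\label{sec:outline}

For this sketch, let $\Psi$ be the Slater determinant of a subspace of $\ell^2(\Lambda)$.
If $\Psi(X)\neq0$, then this subspace is the graph of a matrix
$N:\ell^2(X)\to\ell^2(\Lambda\setminus X)$. Up to signs, its entries are the ratios
$\Psi(X\triangle\{x,y\})/\Psi(X)$. When $X$ is random, such a ratio has mean modulus
$F(x,y)$ and second moment at most one.

Now replace $N$ by $sN$, where $0<s\leq1$. This is the effect of a partial measurement with
outcome $X$. The new state is still local on scales larger than $1/s$, so its Chern number is
unchanged provided that $1/s\ll L$. A nonzero Chern number forces the position operator to have
matrix elements of total squared size $\gtrsim L^2$ between occupied and empty states.
We bound this quantity by $s^2$ times a quadratic expression in the short-range entries
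of $N$, plus a {\it linear} expression in the long-range entries, with a constant independent
of $s$. After averaging over $X$, the result is
\[1\lesssim s^2r^4+\frac1{L^2}\sum_{\sd(x,y)>r}\sd(x,y)F(x,y).\]
Taking $s$ to be a small multiple of $r^{-2}$ gives the lower bound.

For the upper bounds, choose $f$ with $f(x)=1$ and $f(y)=0$. Flipping $x$ and $y$ changes
$\sum_{z\in X}f(z)$ by one. The gap bounds the variance of this statistic by a multiple of the
Dirichlet energy of $f$, which can be made small in two dimensions. The flip is therefore
detectable. There is room for order $\log\sd(x,y)$ nearly independent tests of this kind, and
each one reduces the overlap by a constant factor.

\section{Main Results}\label{sec:results}

\subsection{Basic Definitions and Notations}

\begin{notation}[Operators]
The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$. For a projection $R$, we put $R^\perp=1-R$. Functions on $\T$ are regarded as
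functions on $\Lambda$ and as multiplication operators. In particular,
$U_j:=\e^{2\pi\ii x_j/L}$ for $j=1,2$, where $(x_1,x_2)$ is the cell of $x$.
\end{notation}

\begin{notation}[Configurations]
The operators $c_x,c_x^*$ annihilate and create a fermion at $x$. The symbols $\E$ and $\Var$
refer to the law $|\Psi(X)|^2$. For $f:\T\to\mathbb R$, let
\[Q_f:=\sum_{x\in\Lambda}f(x)c_x^*c_x,\qquad
\mathcal D(f):=\sum_{v\in\T}\sum_{j=1,2}\big(f(v+\mathbf e_j)-f(v)\big)^2,\]
where $\mathbf e_1,\mathbf e_2$ are the unit lattice vectors.
We identify $Q_f$ with the random variable $\sum_{x\in X}f(x)$.
Note that $0\leq F\leq1$ by the Cauchy--Schwarz inequality.
\end{notation}

\begin{remark}\label{rem:MIE}
Suppose that $\Psi$ has definite fermion parity, as do all the states below. After the modes
outside $\{x,y\}$ are measured, the two remaining modes have only two possible configurations,
with conditional probabilities $t$ and $1-t$, say. By \eqref{eq:F}, $F(x,y)$ is the mean of the
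concurrence $2\sqrt{t(1-t)}$. The binary entropy of $t$, in bits, lies between $4t(1-t)$ and
$2\sqrt{t(1-t)}$. Hence the mean entanglement entropy $S(x,y)$ satisfies
\[F(x,y)^2\leq S(x,y)\leq F(x,y),\]
and our results give power-law bounds on $S$ as well.
\end{remark}

\subsection{Gaussian States and the Bott Index}

\begin{definition}[Gaussian State]
For $w\in\ell^2(\Lambda\times\{+,-\})$, put
\[\Gamma(w):=\sum_{x\in\Lambda}\big(w(x,+)c_x^*+w(x,-)c_x\big).\]
The state $\Psi$ is Gaussian if $\mathcal A:=\{w:\Gamma(w)\Psi=0\}$ has dimension $|\Lambda|$.
We then write $P$ for the orthogonal projection onto $\mathcal A$. The distance $\sd$ and the
operators $U_j$ are extended to $\Lambda\times\{+,-\}$ by ignoring the sign.
\end{definition}

Nondegenerate ground states of quadratic Hamiltonians are Gaussian. For the Slater determinant
of a projection $P_0$ on $\ell^2(\Lambda)$, one has $P=P_0\oplus(1-\overline{P_0})$.

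On a finite torus, the role of the Chern number is played by the following index \cite{HL}.

\begin{definition}[Bott Index]
Let $R$ be an orthogonal projection with $\max_j\|[U_j,R]\|\leq1/4$. On $\ran R$, put
$a=RU_1R$, $b=RU_2R$ and $D=aba^*b^*$. Then
\[\Bott(R):=\frac1{2\pi}\operatorname{Im}\Tr\log D.\]
\end{definition}

Lemma \ref{lem:bott} recalls why this is well defined, integer valued and continuous in $R$.

\begin{assumption}[Exponential Locality]\label{ass:local}
There are $A,\mu>0$ such that $|P(\xi,\xi')|\leq A\e^{-\mu\sd(\xi,\xi')}$ for all
$\xi,\xi'\in\Lambda\times\{+,-\}$.
\end{assumption}

For bounded finite-range quadratic Hamiltonians with a gap, this holds uniformly in $L$ by the
Combes--Thomas estimate \cite{CT}.

\begin{remark}\label{rem:chern}
Suppose that $P$ is translation invariant, with a smooth symbol $\widehat P(k)$ independent of
$L$. The bounds \eqref{eq:Dbounds} below give
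$2\pi\Bott(P)=\operatorname{Im}\Tr D+O(L^{-2})$. Moreover, $\Tr D$ is the sum, over the
plaquettes of the dual torus, of the trace of the product of $\widehat P$ at the four corners.
By Taylor's formula, its imaginary part is a Riemann sum for the Berry curvature, up to
$O(L^{-1})$. Thus for large $L$, $\Bott(P)$ is the Chern number of $\widehat P$, up to a
choice of orientation. For a band insulator with Chern number $\nu$, this gives
$|\Bott(P)|=2|\nu|$. By continuity, the index is unchanged when disorder is switched on
without closing the gap.
\end{remark}

\subsection{Main Results: Lower and Upper Bounds}

\begin{theorem}\label{thm:lower}
Let $\Psi$ be Gaussian with $\Bott(P)\neq0$, and let $r\geq1$.
\begin{enumerate}
\item If $\max_j\|[U_j,P]\|\leq\kappa/L$ and $L\geq48\pi m\kappa r^2$, then
\[\frac1{L^2}\sum_{\substack{x,y\in\Lambda\\ \sd(x,y)>r}}\sd(x,y)F(x,y)
\geq\frac{3}{16\pi\kappa}.\]
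\item Under Assumption \ref{ass:local}, there are $c,C>0$ depending only on $A,\mu,m$ such
that, if $L\geq Cr^2$, then
\[\frac1{L^2}\sum_{\substack{x,y\in\Lambda\\ r<\sd(x,y)\leq Cr^2\log(2r)}}
\sd(x,y)F(x,y)\geq c.\]
\end{enumerate}
\end{theorem}

The sum of $\sd(x,y)^{-2}$ over the pairs in (2) is $O(L^2\log(2r))$, so
Theorem \ref{thm:informal}(2) follows.

\begin{remark}
Part (1) applies in a mobility gap. Suppose that $P$ is random and that the bound in
Assumption \ref{ass:local} holds only for the disorder average of $|P(\xi,\xi')|$, as in
\cite{AG}. By Markov's inequality, with probability tending to one, all entries at distance
greater than $C\log L$ are below $L^{-3}$. Schur's test then allows $\kappa=O((\log L)^3)$.
\end{remark}

The next result does not require $\Psi$ to be Gaussian.

\begin{assumption}[Gap and Charge Conservation]\label{ass:gap}
$\Psi$ is the nondegenerate ground state of $H=\sum_{v\in\T}h_v$, with spectral gap at least
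$\gamma>0$. Each $h_v$ is self-adjoint, has norm at most $J$, is supported within distance
$\ell$ of $v$, and commutes with the total particle number.
\end{assumption}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:gap}, there are $C,\eta>0$ depending only on $\gamma,J,\ell,m$ such
that $F(x,y)\leq C(1+\sd(x,y))^{-\eta}$ for all $x\neq y$.
\end{theorem}

Finally, let $k\mapsto\widehat P_0(k)$ be a real-analytic family of orthogonal projections on
$\mathbb C^m$, indexed by $k\in(\mathbb R/2\pi\mathbb Z)^2$, with Fourier coefficients $K(z)$.
It defines a projection on $\ell^2(\Lambda)$ with matrix-valued kernel
$P_0(v,w)=\sum_{n\in\mathbb Z^2}K(v-w+Ln)$. Put
\begin{equation}\label{eq:g}
\mathsf G:=2\pi\sum_{z\in\mathbb Z^2}zz^{\mathsf T}\|K(z)\|_2^2,
\qquad g:=\sqrt{\det\mathsf G}.
\end{equation}
The matrix $\mathsf G$ is the integrated quantum metric, or quantum weight \cite{OF}.

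\begin{theorem}\label{thm:band}
Let $\Psi$ be the Slater determinant of $P_0$, and suppose that $g>0$. For every
$\eta<1/(2g)$ there is a constant $C$, independent of $L$, such that
$F(x,y)\leq C(1+\sd(x,y))^{-\eta}$ for all $x\neq y$.
\end{theorem}

One always has $g\geq|\nu|$, where $\nu$ is the Chern number of $\widehat P_0$. Indeed, the
positive semidefinite matrix with entries
$\pi^{-1}\int\Tr(\widehat P_0\,\partial_i\widehat P_0\,\partial_j\widehat P_0)\dd k$ has real
part $\mathsf G$ and determinant $g^2-\nu^2$.

\subsection{Questions of Optimality}
The index condition in Theorem \ref{thm:lower} cannot be dropped, since $F$ vanishes at large
distances for a product of dimers. Nor can the lower bound hold for every pair $x,y$: adding an
empty orbital to each cell preserves the index, and $F$ vanishes on that orbital.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We use two facts about a (not necessarily self-adjoint) idempotent $E$. If $R$ is the
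orthogonal projection onto $\ran E$, then $RE=E$, $ER=R$ and $RE^*=R$. Consequently, for any
operator $B$,
\begin{equation}\label{eq:idem}
R^\perp BR=R^\perp[B,E]R,
\end{equation}
and, as in the formula of Kerzman and Stein \cite{KS},
\begin{equation}\label{eq:KS}
R=E(1+E-E^*)^{-1}.
\end{equation}
The inverse exists and has norm at most one because $E-E^*$ is skew-adjoint.

\subsection{Step 1. The Cost of a Nonzero Index}

\begin{lemma}\label{lem:bott}
On the set of orthogonal projections with $\max_j\|[U_j,R]\|\leq1/4$, the Bott index is
integer valued and continuous, and
\[\sum_{j=1,2}\|R^\perp U_jR\|_2^2\geq2|\Bott(R)|.\]
\end{lemma}

\begin{proof}
Put $\epsilon_j=\|R^\perp U_jR\|_2$. This also equals $\|RU_jR^\perp\|_2$, since both
squares are $\Tr R-\|RU_jR\|_2^2$. On $\ran R$ we have
\[1-D=(1-aa^*)+a(1-bb^*)a^*-ab[a^*,b^*].\]
Since $U_1$ and $U_2$ are commuting unitaries,
\[1-aa^*=RU_1R^\perp U_1^*R,\qquad[a,b]=RU_2R^\perp U_1R-RU_1R^\perp U_2R,\]
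and $1-bb^*=RU_2R^\perp U_2^*R$. Each off-diagonal block of $U_j$ has norm at most $1/4$.
Hence
\begin{equation}\label{eq:Dbounds}
\|1-D\|\leq4\max_j\|[U_j,R]\|^2\leq\tfrac14,\qquad
\|1-D\|_1\leq(\epsilon_1+\epsilon_2)^2\leq2(\epsilon_1^2+\epsilon_2^2).
\end{equation}
So $\log D$ is defined by its power series, and its trace is continuous in $R$. The index is
an integer because $\exp(\Tr\log D)=|\det a|^2|\det b|^2>0$. Finally,
\[2\pi|\Bott(R)|\leq\tfrac43\|1-D\|_1\leq\tfrac83(\epsilon_1^2+\epsilon_2^2),\]
and $3\pi/4>2$.
\end{proof}

\subsection{Step 2. The State as a Graph}
Fix $X$ with $\Psi(X)\neq0$. For each $x$, let $e_x$ be the basis vector at $(x,+)$ if
$x\in X$, and at $(x,-)$ otherwise. Let $e_x'$ be the other basis vector over $x$. Thus
$\Gamma(e_x)|X\rangle=0$ and $\Gamma(e_x')=\Gamma(e_x)^*$. Let $\Pi$ be the orthogonal
projection onto the span of the $e_x$.

\begin{lemma}\label{lem:graph}
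There is an operator $N=\Pi^\perp N\Pi$ such that $\mathcal A=\ran(\Pi+N)$. Its entries
$N(y,x):=\langle e_y',Ne_x\rangle$ satisfy $N(x,x)=0$ and
\[|N(y,x)|=\frac{|\Psi(X\triangle\{x,y\})|}{|\Psi(X)|},\qquad x\neq y.\]
\end{lemma}

\begin{proof}
Let $w=\sum_x(\alpha_xe_x+\beta_xe_x')\in\mathcal A$. Taking the coefficient of
$|X\triangle\{y\}\rangle$ in $\Gamma(w)\Psi=0$ gives
\[\beta_y\Psi(X)=\sum_{x\neq y}\pm\,\alpha_x\Psi(X\triangle\{x,y\}),\]
with signs that do not depend on $w$. This defines $N$ and shows that
$\mathcal A\subset\ran(\Pi+N)$. Both spaces have dimension $|\Lambda|$.
\end{proof}

When $X$ has law $|\Psi(X)|^2$, the lemma yields
\begin{equation}\label{eq:moments}
\E|N(y,x)|=F(x,y),\qquad\E|N(y,x)|^2\leq1,\qquad x\neq y.
\end{equation}

\subsection{Step 3. Partial Measurement}
Assume that $\max_j\|[U_j,P]\|\leq\kappa/L$, and let $4\kappa/L\leq s\leq1$. Put
$W=\Pi+s\Pi^\perp$, and let $P_s$ be the orthogonal projection onto $W\mathcal A$. The
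argument rests on comparing two idempotents with this range:
\[E_s:=WPW^{-1}\qquad\text{and}\qquad\Pi+sN.\]
Set $Z_j:=P_s^\perp U_jP_s$. Since $\Pi$ and $W$ commute with $U_j$, \eqref{eq:idem} gives
\begin{equation}\label{eq:twoZ}
Z_j=P_s^\perp W[U_j,P]W^{-1}P_s=s\,P_s^\perp[U_j,N]P_s.
\end{equation}

The first expression shows that
\begin{equation}\label{eq:Znorm}
\|Z_j\|\leq\frac{\kappa}{sL}.
\end{equation}
The same bound holds with $U_j^*$ in place of $U_j$. Therefore
\[\|[U_j,P_s]\|=\max\big\{\|P_s^\perp U_jP_s\|,\|P_s^\perp U_j^*P_s\|\big\}\leq\tfrac14\]
for all $s\in[4\kappa/L,1]$. By \eqref{eq:KS}, $P_s$ is continuous in $s$, and $P_1=P$.
Lemma \ref{lem:bott} now gives $\Bott(P_s)=\Bott(P)\neq0$, and so
\begin{equation}\label{eq:cost}
\|Z_1\|_2^2+\|Z_2\|_2^2\geq2.
\end{equation}

The second expression in \eqref{eq:twoZ} shows that $\|Z_j\|_2^2=s\Tr(Z_j^*[U_j,N])$.
Write $N=N_{\leq}+N_>$, where $N_\leq$ retains the entries with $\sd(x,y)\leq r$. We have
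\[s\big|\Tr(Z_j^*[U_j,N_\leq])\big|\leq\tfrac12\|Z_j\|_2^2+\tfrac12s^2\|[U_j,N_\leq]\|_2^2,\]
and hence
\[\|Z_j\|_2^2\leq s^2\|[U_j,N_\leq]\|_2^2+2s\big|\Tr(Z_j^*[U_j,N_>])\big|.\]
The entries of $[U_j,N]$ are bounded in modulus by $2\pi L^{-1}\sd(x,y)|N(y,x)|$. Put
$\zeta(x,y):=\max_j|\langle e_y',Z_je_x\rangle|$. Averaging over $j$ and using
\eqref{eq:cost}, we find that {\it every} $X$ with $\Psi(X)\neq0$ satisfies
\begin{equation}\label{eq:key}
1\leq\frac{4\pi^2s^2}{L^2}\sum_{\sd(x,y)\leq r}\sd(x,y)^2|N(y,x)|^2
+\frac{4\pi s}{L}\sum_{\sd(x,y)>r}\sd(x,y)\,\zeta(x,y)\,|N(y,x)|.
\end{equation}

\subsection{Step 4. Proof of (1)}
Choose
\begin{equation}\label{eq:s}
s:=\frac1{12\pi mr^2}.
\end{equation}
The hypothesis on $L$ says exactly that $s\geq4\kappa/L$. There are at most $9m^2r^2L^2$
pairs with $\sd(x,y)\leq r$. By \eqref{eq:moments}, the first term on the right of
\eqref{eq:key} therefore has mean at most $36\pi^2m^2s^2r^4=1/4$. In the second term we use
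$\zeta\leq\kappa/(sL)$, which follows from \eqref{eq:Znorm}. Taking expectations gives
\[\frac34\leq\frac{4\pi\kappa}{L^2}\sum_{\sd(x,y)>r}\sd(x,y)F(x,y),\]
which is (1).

\subsection{Step 5. Proof of (2)}
Constants in this step depend only on $A,\mu,m$. Fix $x$, and for an operator $B$ put
$B^{(\lambda)}:=\e^{\lambda\sd(\cdot,x)}B\e^{-\lambda\sd(\cdot,x)}$. Assumption
\ref{ass:local} and Schur's test give a constant $C_1$ such that
\[\|P^{(\lambda)}-P\|\leq C_1\lambda,\qquad\|[U_j,P]^{(\lambda)}\|\leq C_1/L,
\qquad0\leq\lambda\leq\mu/2.\]
In particular, Steps 3 and 4 apply with $\kappa=C_1$ when $L\geq48\pi mC_1r^2$.

Keep $s$ as in \eqref{eq:s}, and take $\lambda=c_1s$ with $c_1=\min\{\mu/2,1/(4C_1)\}$.
The weight commutes with $W$, and $E_s^*=W^{-1}PW$. Thus
\[\|E_s^{(\lambda)}-E_s\|\leq\tfrac14,\qquad\|(E_s^*)^{(\lambda)}-E_s^*\|\leq\tfrac14.\]
By a Neumann series, $(1+E_s-E_s^*)^{(\lambda)}$ has an inverse of norm at most $2$. Also
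$\|E_s^{(\lambda)}\|\leq2/s$. Hence \eqref{eq:KS} gives $\|P_s^{(\lambda)}\|\leq4/s$, and
\eqref{eq:twoZ} gives $\|Z_j^{(\lambda)}\|\leq20C_1/(s^3L)$. It follows that, for every $X$,
\[\zeta(x,y)\leq\frac{20C_1}{s^3L}\,\e^{-c_1s\,\sd(x,y)}.\]

Since $F\leq1$, the pairs with $\sd(x,y)>\rho$ contribute at most
\[\frac{C}{s^2}\max_x\sum_{y:\,\sd(x,y)>\rho}\sd(x,y)\e^{-c_1s\,\sd(x,y)}
\leq Cs^{-5}\e^{-c_1s\rho/2}\]
to the mean of the second term in \eqref{eq:key}. This is at most $1/4$ for
$\rho=C_2r^2\log(2r)$ with $C_2$ large. Treating all other pairs as in Step 4, we obtain
\[\frac12\leq\frac{4\pi C_1}{L^2}\sum_{r<\sd(x,y)\leq\rho}\sd(x,y)F(x,y).\]
This completes the proof of Theorem \ref{thm:lower}.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Constants in this section depend only on $\gamma,J,\ell,m$, and on $k$ when so indicated.
We write $\langle B\rangle=\langle\Psi,B\Psi\rangle$ and $\tau_t(B)=\e^{\ii tH}B\e^{-\ii tH}$.
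An observable is called even if it commutes with fermion parity. We use two standard
consequences of Assumption \ref{ass:gap}.
\begin{itemize}
\item {\it Lieb--Robinson approximation} \cite{NSY}. Let $B$ be even and supported within
distance $\ell$ of $v$, and let $\rho\geq\ell$. There is an even observable $B_{t,\rho}$,
continuous in $t$ and supported within distance $\rho$ of $v$, such that
\begin{equation}\label{eq:LR}
\|\tau_t(B)-B_{t,\rho}\|\leq C\|B\|\min\{1,\e^{C|t|-c\rho}\}.
\end{equation}
\item {\it Exponential clustering} \cite{HK}. If $B,B'$ are even and supported in nonempty
sets $Y,Y'$, then
\begin{equation}\label{eq:cluster}
|\langle BB'\rangle-\langle B\rangle\langle B'\rangle|
\leq C|Y||Y'|\,\|B\|\|B'\|\,\e^{-c\,\sd(Y,Y')}.
\end{equation}
\end{itemize}

\subsection{Step 1. Charge Fluctuations}
The first part of the next lemma is the usual sum-rule estimate. The second follows the
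construction of the dressed charge in \cite{BBDF}.

\begin{lemma}\label{lem:charge}
Let $f:\T\to[0,1]$ and $T=Q_f-\langle Q_f\rangle$. Let $Y$ be the set of $v$ such that $f$ is
not constant on the ball of radius $\ell$ about $v$.
\begin{enumerate}
\item $\Var[Q_f]\leq C\mathcal D(f)$.
\item For $\sigma=\pm1$ and $\rho\geq\ell$, there is a number-conserving unitary $V$,
supported within distance $\rho$ of $Y$, such that
$\|\e^{\ii\pi\sigma T}\Psi-V\Psi\|\leq C_k|Y|\rho^{-k}$ for every $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be the ground state energy. Since $T\Psi\perp\Psi$,
\[\gamma\Var[Q_f]\leq\langle T(H-E_0)T\rangle
=\frac12\sum_v\big\langle[Q_f,[h_v,Q_f]]\big\rangle.\]
By charge conservation, in the term indexed by $v$ we may replace $f$ by the restriction of
$f-f(v)$ to the ball of radius $\ell$ about $v$. That term is thus at most $C$ times the
squared oscillation of $f$ on the ball. Summing over $v$ proves (1).

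For (2), take a real even Schwartz function $\phi$ with integral one whose Fourier transform
is supported in $(-\gamma,\gamma)$. Put
$\Phi(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty\phi$. This function decays faster than any
power, and $\Phi'=\phi-\delta_0$. Hence $\int\Phi(t)\e^{\ii\omega t}\dd t=1/(\ii\omega)$
for $|\omega|\geq\gamma$. Define the self-adjoint operator
\[B:=\int\Phi(t)\,\tau_t\big(\ii[H,Q_f]\big)\dd t.\]
Expanding in eigenvectors of $H$ shows that $B\Psi=T\Psi$, and therefore
\[\e^{\ii\pi\sigma T}\Psi=\e^{\ii\pi\sigma T}\e^{-\ii\pi\sigma(T-B)}\Psi.\]

Only the terms $h_v$ with $v\in Y$ contribute to $[H,Q_f]$. By \eqref{eq:LR}, there is an
observable $B'$ supported within distance $\rho$ of $Y$ with $\|B-B'\|\leq C_k|Y|\rho^{-k}$.
Taking its real part and averaging over global phase rotations, we may assume that $B'$ is
self-adjoint and number conserving. Put $V=\e^{\ii\pi\sigma T}\e^{-\ii\pi\sigma(T-B')}$.
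The terms of $T$ outside the support of $B'$ commute with $B'$ and with the rest of $T$, so
they cancel from $V$. Thus $V$ has the required support, and Duhamel's formula bounds the error
by $\pi\|B-B'\|$.
\end{proof}

\subsection{Step 2. A Family of Tests}
Since $F\leq1$, we may assume that $r:=\sd(x,y)$ is large. Let $M\geq8$ be a constant, and let
$n$ be the largest integer with $M^{2n+1}\sqrt r\leq r$. For $1\leq j\leq n$, put
$r_j=M^{2j}\sqrt r$ and
\[f_j(v):=\begin{cases}
1&\text{if }\sd(v,x)\leq r_j,\\
\log\big(Mr_j/\sd(v,x)\big)/\log M&\text{if }r_j<\sd(v,x)<Mr_j,\\
0&\text{otherwise.}
\end{cases}\]
Then $f_j(x)=1$, $f_j(y)=0$ and $\mathcal D(f_j)\leq C/\log M$. Put
$T_j=Q_{f_j}-\langle Q_{f_j}\rangle$. By Lemma \ref{lem:charge}(1), we can fix $M$ so that
$\pi^2\E[T_j^2]\leq1/4$ for all $j$.

Consider the trigonometric polynomial
\[q(t):=\tfrac14+4\sin^2(\pi t/2)=\tfrac94-\e^{\ii\pi t}-\e^{-\ii\pi t}.\]
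It satisfies $q(t)q(t\pm1)\geq\sin^2(\pi t/2)+\cos^2(\pi t/2)=1$, and
\begin{equation}\label{eq:half}
\E[q(T_j)]\leq\tfrac14+\pi^2\E[T_j^2]\leq\tfrac12.
\end{equation}
Let $\Theta(X)=\prod_jq(T_j(X))$. Flipping $x$ and $y$ changes each $T_j$ by $\pm1$, so
$\Theta(X)\Theta(X\triangle\{x,y\})\geq1$. Inserting the square root of this product into
\eqref{eq:F} and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:FTheta}
F(x,y)\leq\E[\Theta].
\end{equation}

\subsection{Step 3. Approximate Independence}
Let $\sigma\in\{-1,0,1\}^n$. Apply Lemma \ref{lem:charge}(2) to $f_j$ with $\rho=\sqrt r$,
and take $V_j=1$ if $\sigma_j=0$. For large $r$, this gives number-conserving unitaries $V_j$,
supported in the annuli
\[Y_j:=\{v:r_j/2\leq\sd(v,x)\leq2Mr_j\},\]
such that $\|\e^{\ii\pi\sigma_jT_j}\Psi-V_j\Psi\|\leq C_kr^{-k}$ for every $k$.

These annuli are at mutual distance at least $\sqrt r$, and their union has $O(r^2)$ cells.
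For $i\neq j$, the function $f_i$ is constant on $Y_j$, so $V_j$ commutes with $T_i$. We can
therefore replace the exponentials by the $V_j$ one at a time, and then apply
\eqref{eq:cluster} repeatedly. Since $n=O(\log r)$, this yields
\[\E\Big[\prod_j\e^{\ii\pi\sigma_jT_j}\Big]
=\Big\langle\prod_jV_j\Big\rangle+O(r^{-2})
=\prod_j\E\big[\e^{\ii\pi\sigma_jT_j}\big]+O(r^{-2}),\]
uniformly in $\sigma$.

The coefficients in the expansion of $\Theta$ into such products have absolute values summing
to $(17/4)^n\leq r$. Combining this with \eqref{eq:half} and \eqref{eq:FTheta}, we conclude that
\[F(x,y)\leq2^{-n}+Cr^{-1}.\]
As $n\geq\log r/(4\log M)-2$, the theorem follows with $\eta=\log2/(4\log M)$.

\section{Proof of Theorem \ref{thm:band}}\label{sec:band}

Unless indicated, constants in this section depend only on $\widehat P_0$. By analyticity,
$|P_0(x,y)|\leq A\e^{-\mu\sd(x,y)}$ with $A,\mu>0$ independent of $L$. We use the standard
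identity
\begin{equation}\label{eq:slatervar}
\Var[Q_f]=\|R^\perp fR\|_2^2=\tfrac12\|[f,R]\|_2^2,
\end{equation}
valid in the Slater determinant of any orthogonal projection $R$.

\subsection{Step 1. Exponential Moments}

\begin{lemma}\label{lem:tilt}
Suppose that $f:\T\to\mathbb R$ is $\delta$-Lipschitz with $\delta\leq\mu$. Then
\[F(x,y)\leq2\exp\Big(-\tfrac12\big(f(x)-f(y)\big)
+\tfrac12\Var[Q_f]+C\delta\,\mathcal D(f)\Big).\]
\end{lemma}

\begin{proof}
Put $\psi(t)=\log\E[\e^{tQ_f}]$. The vector $\e^{tQ_f/2}\Psi$ is proportional to the Slater
determinant of the orthogonal projection $R_t$ onto the range of the idempotent
$E_t:=\e^{tf/2}P_0\e^{-tf/2}$. Since $\psi''(t)$ is the variance of $Q_f$ in that state,
\eqref{eq:idem} and \eqref{eq:slatervar} give
\[\psi''(t)=\|R_t^\perp[f,E_t]R_t\|_2^2.\]

For $|t|\leq1$, the entries of $E_t-P_0$ are bounded by $C\delta\,\sd\,\e^{-\mu\sd/2}$. Thus
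$\|E_t-P_0\|\leq C\delta$, and then $\|R_t-P_0\|\leq C\delta$ by \eqref{eq:KS}. We also have
$\sum_v(f(v+z)-f(v))^2\leq2|z|^2\mathcal D(f)$ for $z\in\mathbb Z^2$, which implies
\[\|[f,P_0]\|_2\leq C\mathcal D(f)^{1/2},\qquad
\|[f,E_t-P_0]\|_2\leq C\delta\,\mathcal D(f)^{1/2}.\]
It follows that $\psi''(t)\leq\Var[Q_f]+C\delta\mathcal D(f)$ for $|t|\leq1$. By Taylor's
formula, the same bound holds for $\psi(1)+\psi(-1)$.

The particle number is fixed, so $F(x,y)/2$ is the part of the sum \eqref{eq:F} in which
$y\in X$ and $x\notin X$. For such $X$, put $X'=X\triangle\{x,y\}$. Then
$Q_f(X')-Q_f(X)=f(x)-f(y)$, and so
\begin{align*}
\tfrac12F(x,y)&=\e^{-(f(x)-f(y))/2}\sum_{X\ni y,\;X\not\ni x}
|\Psi(X)|\e^{-Q_f(X)/2}\,|\Psi(X')|\e^{Q_f(X')/2}\\
&\leq\e^{-(f(x)-f(y))/2}\,\e^{(\psi(-1)+\psi(1))/2}
\end{align*}
by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Step 2. Choice of Test Function}
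Fix a small $\delta>0$. We may assume that $r:=\sd(x,y)$, and hence $L$, is large depending
on $\delta$. For $z\in\mathbb R^2$, put $|z|_{\mathsf G}=(z\cdot\mathsf G^{-1}z)^{1/2}$ and
\[u(z):=\min\big\{\log(r_+/r_-),\ \log_+(r_+/|z|_{\mathsf G})\big\},\]
where $\log_+=\max\{\log,0\}$. Here $r_+=cr$, with $c$ so small that $u$ is supported in
$\{|z|\leq r/3\}$, and $r_-$ is a large constant depending on $\delta$. On the continuous torus
$(\mathbb R/L\mathbb Z)^2$, define
\[\tilde f:=g^{-1}\big(u(\cdot-x)-u(\cdot-y)\big).\]
The two terms have disjoint supports. The substitution $z=\mathsf G^{1/2}w$ gives
\begin{equation}\label{eq:energy}
\frac1{4\pi}\int\nabla\tilde f\cdot\mathsf G\nabla\tilde f=g^{-1}\log(r_+/r_-).
\end{equation}

For $\theta\in[0,1]^2$ and $v\in\T$, put $f_\theta(v)=\tilde f(v+\theta)$. If $r_-$ is large
enough, then every $f_\theta$ is $\delta$-Lipschitz and satisfies
\begin{equation}\label{eq:ftheta}
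f_\theta(x)-f_\theta(y)=2g^{-1}\log(r_+/r_-),\qquad\mathcal D(f_\theta)\leq C\log r.
\end{equation}
Let $z$ range over $\mathbb Z^2\cap(-L/2,L/2]^2$, and put
$\mathsf G_L=2\pi\sum_zzz^{\mathsf T}\|P_0(z,0)\|_2^2$. By \eqref{eq:slatervar},
\begin{align*}
\int_{[0,1]^2}\Var[Q_{f_\theta}]\dd\theta
&=\frac12\sum_z\|P_0(z,0)\|_2^2\int\big(\tilde f(w+z)-\tilde f(w)\big)^2\dd w\\
&\leq\frac12\sum_z\|P_0(z,0)\|_2^2\int(z\cdot\nabla\tilde f)^2
=\frac1{4\pi}\int\nabla\tilde f\cdot\mathsf G_L\nabla\tilde f.
\end{align*}
As $L\to\infty$, $\mathsf G_L$ converges to the positive definite matrix $\mathsf G$. So we
may assume that $\mathsf G_L\leq(1+\delta)\mathsf G$. By \eqref{eq:energy}, there is then a
$\theta$ with
\[\Var[Q_{f_\theta}]\leq(1+\delta)g^{-1}\log(r_+/r_-).\]
Inserting this and \eqref{eq:ftheta} into Lemma \ref{lem:tilt} yields
\[F(x,y)\leq C_\delta\,r^{-1/(2g)+C\delta}.\]
Since $C$ does not depend on $\delta$, this proves the theorem.

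\end{document}
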